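\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bb}{\mathbb B}
\newcommand{\one}{\mathbf 1}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bB}{\mathbf B}
\newcommand{\br}{\mathbf r}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\Ell}{\mathcal E}
\newcommand{\Orb}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\,\Delta\,}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stability of the Riesz-Sobolev inequality]
{A short proof of stability \\ for the Riesz-Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

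\begin{abstract}
Christ proved that three subsets of $\R^d$, with strictly admissible measures,
that almost attain equality in the Riesz-Sobolev inequality are close to
homothetic ellipsoids. We give a short elementary proof for all $d\ge1$.
It uses no additive combinatorics, no induction on the dimension,
and no spectral analysis.
\end{abstract}
\maketitle

\section{Introduction}

Fix a dimension $d\ge1$. By a triple we mean an ordered triple
$\bE=(E_1,E_2,E_3)$ of measurable subsets of $\R^d$ of finite Lebesgue measure.
Write $E^\bullet$ for the closed ball about the origin with the same measure
$|E|$ as $E$, and put $\bE^\bullet=(E_1^\bullet,E_2^\bullet,E_3^\bullet)$.
For the functional
\[
\T(\bE)=\iint \one_{E_1}(x_1)\,\one_{E_2}(x_2)\,\one_{E_3}(-x_1-x_2)\,dx_1\,dx_2,
\]
the Riesz-Sobolev inequality \cite[Theorem~3.7]{LL} reads
\begin{equation}\label{eq:RS}
\T(\bE)\le\T(\bE^\bullet).
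\end{equation}

Positive numbers $r_1,r_2,r_3$ are \emph{strictly admissible} if $r_i+r_j>r_k$
whenever $\{i,j,k\}=\{1,2,3\}$. They are \emph{$\tau$--admissible} if in each case
$r_i+r_j\ge r_k+\tau\max(r_1,r_2,r_3)$. Both terms are applied to a triple $\bE$
through the numbers $|E_j|^{1/d}$. Burchard \cite{Bu} showed that a strictly
admissible triple attains equality in \eqref{eq:RS} only if it consists, up to
null sets, of homothetic ellipsoids whose centers sum to zero.
We give a new proof of the corresponding statement about near equality, which is
the main theorem of Christ's paper \cite{C15}.

\begin{theorem}[Christ]\label{thm:main}
Given $d\ge1$ and $\tau,\eps>0$, there is $\delta>0$ for which the following holds.
If $\bE$ is a $\tau$--admissible triple and
$\T(\bE)\ge(1-\delta)\T(\bE^\bullet)$, then there are an ellipsoid $\Ell$ centered
at the origin and vectors $v_j\in\R^d$ with $v_1+v_2+v_3=0$ such that
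\[
|E_j\sd(r_j\Ell+v_j)|\le\eps|E_j|\quad\text{for $j=1,2,3$,}
\qquad\text{where } r_j=(|E_j|/|\Ell|)^{1/d}.
\]
\end{theorem}

We know of two earlier proofs. The one in \cite{C15} starts from the case $d=1$,
which was deduced in \cite{C13} from an inverse theorem of Fre\u{\i}man. It then
proceeds by induction on $d$ through two classes of partially symmetrized sets,
using a dyadic concentration argument, a result of \cite{C11} on approximate
functional equations, and Burchard's theorem. The second proof \cite{C17} deforms
$\bE$ until it is close to a triple of balls, expands $\T$ there to second order,
and analyzes the spectrum of the resulting quadratic form on the sphere.
That method was developed further in \cite{CO} and \cite{FL}. It gives the optimal
rate $\eps=O(\delta^{1/2})$. Our proof, like that of \cite{C15}, gives no rate.

We keep the first step of \cite{C17}, the reduction to triples close to balls.
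Even for those, compactness is a real issue, because the sets might oscillate on
fine scales and $\T$ is not weakly continuous. Our main observation is that a
near-extremizer close to balls is \emph{almost star-shaped with respect to a fixed
ball}. The reason is that on lines passing near the origin, the convolution of two
slices is exactly affine near the ends of the third slice, so that every gap in
the third slice has an explicit cost. A weak limit of almost star-shaped sets is an
indicator function. Hence the convergence is strong, and the limit is an exact
extremizer.

At that point one may quote Burchard's theorem, as \cite{C15} does, and skip
\S\ref{sec:equality}. That section contains a direct proof of the special case we
need. With it, the only results taken from rearrangement theory are
\eqref{eq:RS} and the classical properties of Steiner symmetrization stated in
\S\ref{sec:symm}, and Burchard's theorem as quoted above becomes a corollary.

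Several ideas are borrowed. The sliding of intervals in Lemma~\ref{lem:chain} goes
back to \cite{Ro} and \cite{BLL}; see also \cite{Br}. Its use to localize the
problem comes from \cite[\S\S3--4]{C17}, and Lemma~\ref{lem:pinch} is a crude
version of \cite[\S5]{C17}. Compactness is obtained from slices in several
directions in \cite{C15} as well, there by way of \cite{C13} and the Fourier
transform. Midpoints of slices are used in \cite{Bu}, and \S\ref{sec:equality}
localizes the classical argument by affine reflections behind the Bertrand--Brunn
characterization of ellipsoids. See \cite{So} for that characterization and for
the reduction to plane sections.

\section{Notations}\label{sec:notation}

Let $\bb$ be the closed unit ball of $\R^d$. Convergence of triples refers to the
distance $\|\bE-\bF\|=\sum_j|E_j\sd F_j|$. The functional $\T$ is symmetric in the
three sets, and $\T(\bE)\le|E_i|\,|E_j|$ for $i\ne j$. Hence $\T$ and the
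\emph{deficit}
\[
\D(\bE)=\T(\bE^\bullet)-\T(\bE)\ge0
\]
are Lipschitz continuous on any family of triples of bounded measure.
We mostly use \eqref{eq:RS} in the form
\begin{equation}\label{eq:gain}
\T(\bF)-\T(\bE)\le\D(\bE)\qquad\text{if $|F_j|=|E_j|$ for all $j$.}
\end{equation}
For subsets of $\R$ we write $\T_1$ and $\D_1$.

Given a unit vector $\theta$, the slice of $E$ over $y\in\theta^\perp$ is
$E^y=\{s\in\R:y+s\theta\in E\}$. The Steiner symmetrization $S_\theta E$ is the set
whose slices are the intervals $(E^y)^\bullet$; on triples, $S_\theta$ acts
componentwise. By Fubini's theorem and \eqref{eq:gain},
\begin{equation}\label{eq:slices}
\iint_{\theta^\perp\times\theta^\perp}
\D_1(E_1^{y_1},E_2^{-y_1-y_3},E_3^{y_3})\,dy_1\,dy_3
=\T(S_\theta\bE)-\T(\bE)\le\D(\bE).
\end{equation}
When $d=1$, both $\theta^\perp=\{0\}$ and the unit sphere carry counting measure.

Until the last paragraph of \S\ref{sec:final}, we fix a strictly admissible
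$\br=(r_1,r_2,r_3)$, and constants may depend on $d$ and $\br$. Put
\[
B_j=r_j\bb,\qquad \bB=(B_1,B_2,B_3),\qquad
\eta=\tfrac1{10}\min_{\{i,j,k\}=\{1,2,3\}}(r_i+r_j-r_k).
\]
Adding two of the quantities in the minimum shows that each $r_j\ge10\eta$.

\begin{definition}
A sequence of triples $\bE_n=(E_{n,1},E_{n,2},E_{n,3})$ is \emph{extremizing} if
$\D(\bE_n)\to0$ and $|E_{n,j}|\to|B_j|$ for each $j$.
A triple $\bE$ is \emph{pinched} if
$(r_j-\eta)\bb\subset E_j\subset(r_j+\eta)\bb$ for each $j$.
\end{definition}

If $\bE$ is pinched and $|y_j|\le2\eta$, then the slices $A_j=E_j^{y_j}$ satisfy
\begin{equation}\label{eq:pinched1}
[-r_j+h,\,r_j-h]\subset A_j\subset[-r_j-h,\,r_j+h],\qquad\text{where } h=3\eta.
\end{equation}

\section{Preparations}

We need two computations on the line. The first is standard.

\begin{lemma}\label{lem:intervals}
For intervals $I_j=[c_j-a_j,c_j+a_j]$ with fixed $a_j>0$, the quantity
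$\T_1(I_1,I_2,I_3)$ is a nonincreasing function of $c=|c_1+c_2+c_3|$.
If $(a_1,a_2,a_3)$ is strictly admissible, it is maximal only at $c=0$.
\end{lemma}

\begin{proof}
The quantity equals $\int_{c-a_3}^{c+a_3}k$, where
$k=\one_{[-a_1,a_1]}*\one_{[-a_2,a_2]}$. Its derivative with respect to $c$ is
$k(a_3+c)-k(|a_3-c|)$. Both claims follow, since $k$ is nonincreasing on
$[0,\infty)$ and has slope $-1$ on $(|a_1-a_2|,a_1+a_2)$.
\end{proof}

The second gives the cost of gaps. For $A\subset\R$, let $\N(A)$ be the area of
\[
\{(s,t): 0<t<s,\ s\in A,\ t\notin A\}.
\]

\begin{lemma}\label{lem:gaps}
If $A_1,A_2,A_3\subset\R$ satisfy \eqref{eq:pinched1}, then
$\N(A_3)\le\D_1(A_1,A_2,A_3)$.
\end{lemma}

\begin{proof}
We have $\T_1(A_1,A_2,A_3)=\int_{A_3}k$, where $k(s)=|(-A_1)\cap(s+A_2)|$.
Let $J=[r_3-h,r_3+h]$ and $p=r_1-h$. Since $3h<10\eta$, every $s\in J$ satisfies
\[
-r_1+h\le s-r_2-h,\qquad s-r_2+h\le p,\qquad r_1+h\le s+r_2-h.
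\]
By the first inequality, the part of $s+A_2$ to the left of $p$ lies in $-A_1$.
By the other two, the part of $-A_1$ to the right of $p$ lies in $s+A_2$. Thus
\[
k(s)=|A_2\cap(-\infty,p-s]|+|(-A_1)\cap(p,\infty)|.
\]
Moreover $p-s\in[-r_2+h,r_2-h]\subset A_2$. So $k$ is affine on $J$, with slope $-1$.

Let $a=r_3-h$ and $m=|A_3\cap J|$, and replace the part $A_3\cap J$ of $A_3$ by
$[a,a+m]$. This increases $\T_1$ by
\[
\int_{A_3\cap J}(s-a)\,ds-\frac{m^2}2
=\int_{A_3\cap J}\big(s-a-|A_3\cap[a,s]|\big)\,ds
=\int_{A_3\cap J}\big|[a,s]\setminus A_3\big|\,ds.
\]
By \eqref{eq:pinched1}, the last integral is $\N(A_3)$. Now apply \eqref{eq:gain}.
\end{proof}

\section{Symmetrizations}\label{sec:symm}

Two classical facts about Steiner symmetrization will be used. First,
$|S_\theta E\sd S_\theta F|\le|E\sd F|$, as one sees slice by slice. Second, for
every bounded measurable set $E$ there are directions $\theta_1,\theta_2,\dots$
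such that
\begin{equation}\label{eq:steiner}
|(S_{\theta_n}\cdots S_{\theta_1}E)\sd E^\bullet|\to0.
\end{equation}
This is a step in the usual proof of \eqref{eq:RS}; see \cite[Appendix]{BLL} or the
proof of \cite[Theorem~3.7]{LL}.

\begin{definition}
Let $\gamma>0$. A \emph{$\gamma$--chain} from $\bE$ to $\bF$ is a finite sequence of
triples $\bE=\bE^0,\bE^1,\dots,\bE^N=\bF$ such that for all $k\ge1$ and all $j$,
\[
\|\bE^k-\bE^{k-1}\|\le\gamma,\qquad \big||E^k_j|-|E_j|\big|\le\gamma,\qquad
\T(\bE^k)\ge\T(\bE)-\gamma.
\]
We write $\bE\prec\bF$ if such a chain exists for every $\gamma>0$.
\end{definition}

\begin{lemma}\label{lem:chain}
Every triple satisfies $\bE\prec\bE^\bullet$.
\end{lemma}

\begin{proof}
The relation $\prec$ is transitive, since chains can be concatenated. It is also
closed: if $\bE_n\prec\bF_n$, $\bE_n\to\bE$ and $\bF_n\to\bF$, then $\bE\prec\bF$.
To see this, attach $\bE$ and $\bF$ to the ends of a $\gamma/2$--chain from $\bE_n$
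to $\bF_n$, with $n$ large.

We first show that $\bE\prec S_\theta\bE$. By closedness and the continuity of
$S_\theta$, we may assume that each $E_j$ is a finite disjoint union of boxes
$Q\times I$, where $Q$ is a half-open cube of a fixed grid in $\theta^\perp$ and
$I$ is a closed interval. Multiply the centers of all the intervals $I$ by $t$,
keeping their lengths, and let $t$ decrease from $1$ toward $0$. Whenever two
intervals of the same set over the same cube touch, merge them and start again.
After finitely many mergers each set has at most one interval over each cube, and
the last stage ends at $S_\theta\bE$. This motion is continuous and preserves the
three measures. During each stage $\T$ is a sum of terms $\T_1(I_1,I_2,I_3)$ with
constant nonnegative coefficients, so by Lemma~\ref{lem:intervals} it never
decreases. Sampling the motion gives the required chains.

Now let the sets $E_j$ be bounded. Apply \eqref{eq:steiner} to the three sets in
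turn, always symmetrizing the whole triple. No $S_\theta$ increases the distance
from a set to a ball about the origin, so finitely many symmetrizations bring $\bE$
as close to $\bE^\bullet$ as we wish. Transitivity and closedness give
$\bE\prec\bE^\bullet$. Closedness extends this to unbounded sets.
\end{proof}

\section{Structure of near-extremizers close to balls}\label{sec:local}

\begin{proposition}\label{prop:compact}
There is $\eps_0>0$ such that every extremizing sequence with
$\|\bE_n-\bB\|\le\eps_0$ has a subsequence that converges to a pinched triple.
\end{proposition}

The first lemma determines $\eps_0$ and reduces the proof to pinched triples.

\begin{lemma}\label{lem:pinch}
There is $\eps_0>0$ such that for every extremizing sequence with
$\|\bE_n-\bB\|\le\eps_0$, there are pinched triples $\bE'_n$ with
$\|\bE_n-\bE'_n\|\to0$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat the third set. We drop the index $n$.
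The volume $|B_1\cap(-x-B_2)|$ of the intersection of two balls is a nonincreasing
function $K(|x|)$ of the distance between their centers, and it decreases strictly
on $[\,|r_1-r_2|,r_1+r_2]$. Hence
\[
\kappa=\min\big(K(r_3-\eta)-K(r_3),\ K(r_3)-K(r_3+\eta)\big)>0.
\]
Take $\eps_0\le\kappa/3$. In the formula
$\T(\bE)=\int_{E_3}|E_1\cap(-x-E_2)|\,dx$, the integrand differs from $K(|x|)$ by at
most $\eps_0$.

Let $X=E_3\setminus(r_3+\eta)\bb$ and $Y=(r_3-\eta)\bb\setminus E_3$. Suppose that
$P\subset E_3\setminus B_3$ and $Q\subset B_3\setminus E_3$ have the same measure
$m$, and that $P\subset X$ or $Q\subset Y$. Removing $P$ from $E_3$ and adding $Q$
increases $\T$ by at least $(\kappa-2\eps_0)m$. So $m\le3\kappa^{-1}\D(\bE)$ by
\eqref{eq:gain}. The measures of $E_3\setminus B_3$ and $B_3\setminus E_3$ differ by
$\big||E_3|-|B_3|\big|$, so taking $m$ as large as possible gives
\[
\max(|X|,|Y|)\le3\kappa^{-1}\D(\bE)+\big||E_3|-|B_3|\big|.
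\]
The right side tends to zero along the sequence. Put $E_3'=(E_3\setminus X)\cup Y$.
\end{proof}

For $x\in\R^d$, let $\Gamma(x)$ be the convex hull of $\{x\}\cup\eta\bb$. A set $E$
is star-shaped with respect to the ball $\eta\bb$ if $\Gamma(x)\subset E$ for all
$x\in E$. The deficit controls the failure of this property.

\begin{lemma}\label{lem:star}
There is $C<\infty$ such that for every pinched triple $\bE$ and each $j$,
\[
\int_{E_j}|\Gamma(x)\setminus E_j|\,dx\le C\,\D(\bE).
\]
\end{lemma}

\begin{proof}
Take $j=3$. Restrict the integral in \eqref{eq:slices} to $|y_1|,|y_3|\le\eta$,
where Lemma~\ref{lem:gaps} applies. This gives, for every direction $\theta$,
\begin{equation}\label{eq:gaps}
\int_{y\in\theta^\perp,\ |y|\le\eta}\N(E_3^y)\,dy\le C'\,\D(\bE).
\end{equation}

Let $x\in E_3$ and $z\in\Gamma(x)\setminus E_3$. In polar coordinates about $x$,
write $z=x-u\theta$, with $0<u\le2(r_3+\eta)$. Then $x=y+s\theta$ and
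$z=y+t\theta$, where $y\in\theta^\perp$ and $t=s-u$. The point $z$ lies on a segment
from $x$ to a point $y+q\theta$ of $\eta\bb$, so $|y|\le\eta$ and $q\le t$. Since
$z\notin\eta\bb$, we also have $|t|>|q|$, and therefore $t>0$. Thus $(s,t)$ is one
of the pairs counted by $\N(E_3^y)$. As $dz=u^{d-1}\,du\,d\theta$, it follows that
\[
\int_{E_3}|\Gamma(x)\setminus E_3|\,dx\le(2r_3+2\eta)^{d-1}
\int_{S^{d-1}}\int_{y\in\theta^\perp,\ |y|\le\eta}\N(E_3^y)\,dy\,d\theta.
\]
Now use \eqref{eq:gaps}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
By Lemma~\ref{lem:pinch} we may assume that each $\bE_n$ is pinched. Fix $j$, and put
$f_n=\one_{E_{n,j}}$ and $\Omega=(r_j+\eta)\bb$. Along a subsequence, $f_n$ converges
weakly in $L^2(\Omega)$ to a function $f$ with $0\le f\le1$. Then
$\int_{\Gamma(x)}(1-f_n)\to\int_{\Gamma(x)}(1-f)$ for each $x\in\Omega$. By bounded
convergence, these functions of $x$ converge strongly in $L^2(\Omega)$. So
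Lemma~\ref{lem:star} gives
\[
\int_\Omega f(x)\int_{\Gamma(x)}(1-f(z))\,dz\,dx
=\lim_{n\to\infty}\int_\Omega f_n(x)\int_{\Gamma(x)}(1-f_n(z))\,dz\,dx=0.
\]
Hence for almost every $x$ with $f(x)>0$, we have $f=1$ almost everywhere on
$\Gamma(x)$. The convex body $\Gamma(x)$ has positive density at $x$, so $f(x)=1$ if
$x$ is also a Lebesgue point of $f$. Thus $f=\one_{F_j}$ for some set $F_j$, and weak
convergence yields
\[
|E_{n,j}\sd F_j|=\int_\Omega(f_n+f-2f_nf)\longrightarrow\int_\Omega2f(1-f)=0.
\]
Do this for $j=1,2,3$. After a change on null sets, the limit $\bF$ is pinched.
\end{proof}

\section{Structure of pinched extremizers}\label{sec:equality}

A pinched triple is strictly admissible, so the next statement is a special case of
Burchard's theorem. Its proof is included only to make the paper independent of
\cite{Bu}.

\begin{proposition}\label{prop:equality}
A pinched triple $\bE$ with $\D(\bE)=0$ consists, up to null sets, of homothetic
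ellipsoids whose centers sum to zero.
\end{proposition}

\begin{proof}
\emph{Step 1: central slices are intervals.}
The set $\{x:|\Gamma(x)\setminus E_j|=0\}$ is closed. It contains almost every point
of $E_j$ by Lemma~\ref{lem:star}, and almost all of its points lie in $E_j$ by the
Lebesgue density theorem. Replace $E_j$ by this set. Then $\bE$ is still pinched,
$E_j$ is compact, and $\Gamma(x)\subset E_j$ for every $x\in E_j$, because
$\Gamma(z)\subset\Gamma(x)$ for $z\in\Gamma(x)$.

If $|p|<\eta$ and $x\in E_j$, then the segment $[p,x)$ lies in the interior of
$\Gamma(x)$. So every ray from $p$ meets $\partial E_j$ exactly once. Since
$\partial E_j$ is compact, the point of intersection depends continuously on the ray.
In particular, for any direction $\theta$ and $|y|<\eta$, the slice $E_j^y$ is an
interval whose center $c_j(y)$ is continuous in $y$.

\smallskip
\emph{Step 2: their centers are affine.}
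By \eqref{eq:pinched1}, the half-lengths of three such slices are strictly
admissible. By \eqref{eq:slices}, Lemma~\ref{lem:intervals} and continuity,
\[
c_1(y_1)+c_2(y_2)+c_3(y_3)=0
\qquad\text{whenever $y_1+y_2+y_3=0$ and all $|y_j|<\eta$.}
\]
This finishes the case $d=1$, so let $d\ge2$. Put $b_j=c_j(0)$. Setting one variable
equal to zero shows that the three functions $c_j-b_j$ equal a single odd function
$\ell$. The equation then says that $\ell$ is additive on the ball $|y|<\eta$. Being
continuous, $\ell$ is linear. Thus, with $\ell$ and $b_j$ depending on $\theta$,
\begin{equation}\label{eq:centers}
c_j(y)=\ell(y)+b_j\quad\text{for }|y|<\eta,\qquad b_1+b_2+b_3=0.
\end{equation}

\smallskip
\emph{Step 3: plane sections are ellipses.}
Fix $j$ and a two-dimensional subspace $\Pi$. By Step 1, $Z=\Pi\cap\partial E_j$ is a
simple closed curve. Given an orthonormal basis $e,\theta$ of $\Pi$, write points of
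$\Pi$ as $ue+s\theta$. In the strip $|u|<\eta$, the curve $Z$ consists of an upper and
a lower continuous graph, on which $s\ge7\eta$ and $s\le-7\eta$ respectively. By
\eqref{eq:centers} they are exchanged by the affine reflection
\[
R_\theta(u,s)=\big(u,\ 2\ell(ue)+2b_j-s\big).
\]
Let $I_\theta$ be the part of the upper graph with $|u|\le\eta/2$.

Let $\theta'=\theta\cos\alpha-e\sin\alpha$, with $\alpha>0$ small. Each
$x\in I_\theta$ also lies on the upper graph for $\theta'$. So
$R_{\theta'}x=x-\lambda\theta'$ with $14\eta\le\lambda\le2(r_j+\eta)$, and this point
lies on the lower graphs for both directions. Therefore $R_\theta R_{\theta'}$ moves
$x$ along the upper graph, increasing $u$ by $\lambda\sin\alpha$. The orbit of the left
endpoint $x_0$ of $I_\theta$ thus crosses $I_\theta$, in steps of size $O(\alpha)$ in $u$.

The polynomials on $\Pi$ of degree at most two form a space of dimension six. Those
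invariant under $R_\theta$ form a subspace of dimension four, spanned by $1$, $u$, $u^2$
and $(s-\ell(ue)-b_j)^2$. The same holds for $R_{\theta'}$, so the two subspaces meet
in dimension at least two. Some nonzero common invariant therefore vanishes at $x_0$,
and hence on its orbit. Normalize its coefficients and let $\alpha\to0$ along a
subsequence. In the limit we obtain a nonzero polynomial of degree at most two that
vanishes on $I_\theta$.

So each arc $I_\theta$ lies in a nondegenerate conic or in a union of two lines. The
relative interiors of these arcs cover the connected curve $Z$. If two of them overlap
and one lies in a nondegenerate conic, then the other lies in the same conic, since
they share infinitely many points. Hence $Z$ is an ellipse or a polygon. If $x$ were a
vertex of $Z$, then the points $R_\theta x$, for $\theta$ near $x/|x|$, would be
infinitely many distinct vertices. So $Z$ is an ellipse.

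\smallskip
\emph{Step 4: the ellipsoids.}
By Step 3, $\Pi\cap E_j=\{Q_\Pi+L_\Pi\le1\}$, where $Q_\Pi$ is a positive definite
quadratic form on $\Pi$ and $L_\Pi$ is linear. On a line through the origin, both are
determined by the two points in which the line meets $\partial E_j$. So they are
restrictions of functions $Q$ and $L$ on $\R^d$. Since any two vectors lie in some
$\Pi$, the function $L$ is linear, and $Q$ obeys the parallelogram law and is a
positive definite quadratic form. Thus
\[
E_j=\{x:(x-v_j)\cdot M_j(x-v_j)\le1\}
\]
for some vector $v_j$ and positive definite symmetric matrix $M_j$.

The chords of $E_j$ parallel to $\theta$ have their midpoints on the hyperplane
$(x-v_j)\cdot M_j\theta=0$. By \eqref{eq:centers}, these three hyperplanes are
parallel. So every $\theta$ is an eigenvector of $M_1^{-1}M_j$. This matrix is
therefore scalar, and the ellipsoids are homothetic. Finally, the $j$th hyperplane
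contains $b_j\theta$, so $(b_j\theta-v_j)\cdot M_1\theta=0$. Summing over $j$ gives
$(v_1+v_2+v_3)\cdot M_1\theta=0$ for every $\theta$, whence $v_1+v_2+v_3=0$.
\end{proof}

\section{Structure of general near-extremizers}\label{sec:final}

Consider the group of transformations $\bE\mapsto(A(E_j)+v_j)_{1\le j\le3}$, where
$A$ is linear, $|\det A|=1$, and $v_1+v_2+v_3=0$. They preserve measures, distances
and $\T$. Let $\Orb$ be the orbit of $\bB$. It consists of all triples of homothetic
ellipsoids with measures $|B_j|$ whose centers sum to zero. The function
$\dist(\bE,\Orb)=\inf_{\bF\in\Orb}\|\bE-\bF\|$ is invariant under the group and is
$1$--Lipschitz.

\begin{proposition}\label{prop:global}
Every extremizing sequence satisfies $\dist(\bE_n,\Orb)\to0$.
\end{proposition}

\begin{proof}
If not, then along a subsequence $\dist(\bE_n,\Orb)\ge\beta$ for some
$\beta\in(0,\eps_0)$. Since $\bE_n^\bullet\to\bB$, we have
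$\dist(\bE_n^\bullet,\Orb)<\beta$ for large $n$. Lemma~\ref{lem:chain} provides a
$1/n$--chain from $\bE_n$ to $\bE_n^\bullet$. Let $\bF_n$ be its last member at
distance at least $\beta$ from $\Orb$. Then $(\bF_n)$ is extremizing, and
\[
\beta\le\dist(\bF_n,\Orb)<\beta+1/n.
\]
After applying an element of the group to each $\bF_n$, we may assume that
$\|\bF_n-\bB\|\le\eps_0$ for large $n$. By Proposition~\ref{prop:compact}, a
subsequence converges to a pinched triple $\bF$. By continuity, $|F_j|=|B_j|$,
$\D(\bF)=0$ and $\dist(\bF,\Orb)=\beta>0$. This contradicts
Proposition~\ref{prop:equality}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem fails for some $d,\tau,\eps$. Then there are
$\tau$--admissible triples $\bE_n$ with $\T(\bE_n)\ge(1-1/n)\T(\bE_n^\bullet)$, none
of which satisfies the conclusion. Let $r_{n,j}$ be the radius of $E_{n,j}^\bullet$.
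By dilating, and passing to a subsequence, we may assume that $\max_jr_{n,j}=1$ and
$r_{n,j}\to r_j$. Then $r_i+r_j\ge r_k+\tau$ for all permutations, so each
$r_j\ge\tau$ and $\br$ is strictly admissible. The sequence $(\bE_n)$ is extremizing
for this $\br$. Proposition~\ref{prop:global} gives ellipsoids $\Ell_n$ centered at
the origin with $|\Ell_n|=|\bb|$, and vectors $v_{n,j}$ with $\sum_jv_{n,j}=0$, such
that
\[
|E_{n,j}\sd(r_j\Ell_n+v_{n,j})|\to0.
\]
This remains true when $r_j$ is replaced by $r_{n,j}=(|E_{n,j}|/|\Ell_n|)^{1/d}$.
Since $|E_{n,j}|\to|B_j|>0$, the triple $\bE_n$ satisfies the conclusion of the
theorem for large $n$, a contradiction.
\end{proof}

\end{document}
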